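\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\vek}[1]{{\bf #1}}
\newcommand{\R}{{\rm R}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip\noindent}
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf CO-MOVING OBSERVERS AND RADIATION \\
BY AN ARBITRARILY ACCELERATED CHARGE}

\bigskip\noindent
Observers who accompany a uniformly accelerated charge, or a charge supported in a static spacetime, measure no Poynting flux. We ask for which other motions and spacetimes this is so. For any world-line in any spacetime, we calculate the least flux that co-moving observers can measure near the charge, in terms of the self-force and the regular magnetic field. This gives a necessary and sufficient condition for the flux to be removable. In Minkowski spacetime a smooth co-moving frame without flux exists exactly when the radiation reaction force is identically zero, or is nowhere zero and keeps a fixed direction relative to gyroscopes. The frame can be rigid only for uniform acceleration. We also show that a frame can hide the flux of every charge it supports if and only if it is conformally static.

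\sect{1. INTRODUCTION}
A charge fixed inside a uniformly accelerated rocket sends no energy into an antenna fixed inside the same rocket. Two explanations suggest themselves. One is that the antenna moves together with the charge. If that is the reason, any charge should be quiet for observers who accompany it. The other is that the rocket is equivalent to a static gravitational field. If that is the reason, the effect should disappear as soon as the acceleration varies. We shall see that neither expectation is correct.

The uniformly accelerated case has a long history. M. Born [1] found the field in 1909. In 1960 T. Fulton and F. Rohrlich [2] showed that it contains radiation for inertial observers. Later F. Rohrlich [3] and D. G. Boulware [4] explained why co-accelerated observers find none. In 1999 A. Shariati and M. Khorrami [5] extended the latter result: in any static spacetime, a supported charge has zero Poynting vector for supported observers. They also noted that the Abraham-Lorentz-Dirac force on such a charge vanishes, and inferred that no extra force is needed to hold it. The location of the radiation in these examples has recently been discussed again in [6].

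Less is known about other motions. M. Kretzschmar and W. Fugmann [7], and then T. Hirayama [8], expressed the radiation in a given accelerated laboratory through the acceleration of the charge relative to it. In 2005 N. V. Mitskievich [9] pointed out that the magnetic part of any Li\'enard-Wiechert field can be transformed away off the world-line. The frame he exhibits is rotating, and he regards it as moving with the field and not with the charge. In 2026 R. Canora and S. Du [10] found a non-zero flux for an observer who copies the motion of an oscillating charge. They also describe a construction by Leonov, of special observers for whom the field of a moving charge is static and purely electric.

To our knowledge, it has not been decided which charges can be surrounded by a {\em regular} frame, containing the charge itself, in which no flux is seen, nor how much flux must remain when there is no such frame. In this article we answer both questions. The sufficient condition of [5] is replaced by a necessary and sufficient one, which assumes no symmetry.

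Section 2 fixes the definitions and the local form of the field. Section 3 constructs frames without flux in Minkowski spacetime. Section 4 contains the main result, the formula for the least flux in a general spacetime. In section 5 we relate it to the radiation reaction force and complete the classification in the flat case. Section 6 gives two converses of the theorem of [5], and section 7 sums up.

\sect{2. CO-MOVING OBSERVERS AND THE FIELD OF A CHARGE}
We use the signature $(-+++)$ and Gaussian units with $c=1$. Smooth means $C^\infty$. The metric is smooth, and so is the time-like world-line $L$ of the charge $q\ne0$. We write it as $z(\tau)$, with $\tau$ the proper time. Let $u$ be its four-velocity and $e_i$ a Fermi-Walker transported triad. For vectors along $L$, bold letters denote components in this triad, and a dot denotes the $\tau$-derivative of these components. If $\vek a$ is the acceleration, we put
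\be
\vek j:=\dot{\vek a}.
\ee
Uniform acceleration means $\vek j=0$.

In the Fermi coordinates $(T,\vek X)$ of $L$, with $\rho=|\vek X|$ and $\hat{\vek X}=\vek X/\rho$, the metric is $-(1+\vek a\cdot\vek X)^2\dd T^2+\dd\vek X^2+O(\rho^2)$. Those who stay at fixed $\vek X$ will be called Fermi observers.

A {\em frame} is a future-directed unit time-like vector field. Three properties of frames will concern us.
\begin{enumerate}
\item[(a)] A frame is {\em co-moving} if it is defined in a neighbourhood of $L$ and equals $u$ on $L$. Its differentiability class always refers to the whole neighbourhood, $L$ included.
\item[(b)] It is {\em silent} if $\vek S=\vek E\times\vek B/4\pi$ vanishes for all its observers off $L$. This is the absence of radiation in the sense of [5]: no flux is found, whatever the orientation of the antenna.
\item[(c)] It is {\em rigid} if the Lie derivative of its spatial metric along it vanishes, and {\em shear-free} if this derivative is proportional to the spatial metric. It is {\em twist-free} if it is hypersurface-orthogonal.
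\end{enumerate}

By a field of the charge we mean a solution $F=\dd A$ of the source-free Maxwell equations off $L$, such that near $L$
\be\label{A}
A=\frac{\alpha}{\sqrt Q}+\beta .
\ee
Here the function $Q$ and the one-forms $\alpha,\beta$ are smooth, $Q=\rho^2+O(\rho^3)$, and $\alpha_\mu=qu_\mu$ on $L$. Thus
\be\label{F}
F=Q^{-3/2}W+F_\R,\qquad W=Q\,\dd\alpha-\tfrac12\dd Q\wedge\alpha,\qquad F_\R=\dd\beta .
\ee

The retarded field is of this form. To see this, consider the world function $\sigma(x,z(\tau))$, which is half the squared geodesic interval. For $x\in L$ it has a non-degenerate double zero in $\tau$. Malgrange's preparation theorem [11] therefore gives
$$\sigma=C(x,\tau)\left[Q(x)-(\tau-\tau_0(x))^2\right],$$
with smooth $C>0$, $\tau_0$ and $Q=\rho^2+O(\rho^3)$. The retarded and advanced times are $\tau_\mp=\tau_0\mp\sqrt Q$. By the accompanying division theorem, any smooth $G(x,\tau)$ equals a multiple of the bracket plus a smooth remainder linear in $\tau$. Hence
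\be\label{split}
G(x,\tau_\mp)=G_0(x)\pm\sqrt Q\,G_1(x),
\ee
with $G_0$ and $G_1$ smooth. In Hadamard's representation [12], the retarded potential is a smooth function of $(x,\tau_-)$ divided by $\partial_\tau\sigma=2C\sqrt Q$, plus a tail which is a smooth function of $(x,\tau_-)$. So (\ref{A}) follows.

The two terms of (\ref{F}) are then the singular and regular fields of Dirac [13] and of Detweiler and Whiting [14]. We denote the electric and magnetic parts of $W$ and $F_\R$, for the Fermi observers, by $\vek E_W,\vek B_W$ and $\vek E_\R,\vek B_\R$. The vector
\be
\vek f:=q\,\vek E_\R|_L
\ee
is the self-force of DeWitt, Brehme and Hobbs [15]. In Minkowski spacetime it is $\frac23q^2\vek j$ [13]. An external field may be added to $F_\R$, in which case $\vek f$ includes the external force.

We need three consequences of (\ref{A}).

\pf{A-} {\em If $\phi$ and $\psi$ are smooth and $\phi+\sqrt Q\,\psi=O(\rho^k)$ on a slice $T={\rm const}$, then each of the two terms is $O(\rho^k)$ there.} Indeed, expand in $\rho$ at fixed $\hat{\vek X}$. Under $\hat{\vek X}\to-\hat{\vek X}$ the coefficient of $\rho^m$ has parity $(-1)^m$ in the first term and the opposite parity in the second, so they cannot cancel. (This parity property is familiar from self-force regularisation [16].) In particular, $F$ determines the Taylor series of $F_\R$ along $L$.

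\pf{B-} {\em One has}
\be\label{lead}
\vek E_W=q\vek X+O(\rho^2),\qquad \vek B_W=O(\rho^3).
\ee
The first relation, and $\vek B_W=O(\rho^2)$, are read off from (\ref{F}). The Coulomb term $q\vek X/\rho^3$ does not depend on $T$. So Maxwell's equations at order $\rho^{-2}$ say that the term of order $1/\rho$ in $\vek B$ has zero divergence and curl. Its components are then harmonic and homogeneous of degree $-1$, so it is a constant vector divided by $\rho$. Its divergence vanishes only if that vector is zero.

\pf{C-} {\em The field $F_\R$ obeys the source-free equations to all orders on $L$, and}
\be\label{inv}
(\vek E_W+i\vek B_W)^2=Q\,\zeta,\qquad \zeta\ \mbox{\em smooth}.
\ee
For this, write $\dd{*F}=0$ as
$$Q\,\dd{*W}-\tfrac32\dd Q\wedge{*W}+Q^{5/2}\dd{*F_\R}=0 .$$
By A, $\dd{*F_\R}$ vanishes to all orders on $L$. Then $Q^{3/2}\dd{*F_\R}$ is smooth, and $\dd Q\wedge{*W}$ is $Q$ times a smooth form. The two invariants
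\begin{align*}
W\wedge W&=Q^2\dd\alpha\wedge\dd\alpha-Q\,\dd\alpha\wedge\dd Q\wedge\alpha,\\
W\wedge{*W}&=Q\,\dd\alpha\wedge{*W}+\tfrac12\alpha\wedge\dd Q\wedge{*W}
\end{align*}
are therefore divisible by $Q$, which is (\ref{inv}).

\sect{3. SILENT FRAMES IN MINKOWSKI SPACETIME}
Consider the Li\'enard-Wiechert field of an arbitrary world-line. We prove the following statements.
\begin{enumerate}
\item[1.] If a smooth rigid frame is silent on some open set, at any distance from the charge, then $\vek j=0$ at the corresponding retarded times, and the frame is the Rindler frame of the charge (its inertial frame if $\vek a=0$). A smooth shear-free silent frame exists locally if and only if either $\vek j\equiv0$, or $\vek j\ne0$ has constant direction and $\ell:=|\vek j|^{-1/2}$ satisfies
\be\label{sf}
\vek a^2\ell^2+\dot\ell^2-2\ell\ddot\ell={\rm const}.
\ee
\item[2.] Every charge has a silent, twist-free, co-moving frame of class $C^2$, defined on the union of the future light-cones of $L$.
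\item[3.] If $\vek j$ is nowhere zero and has constant direction, there is a smooth silent co-moving frame.
\end{enumerate}

We use retarded coordinates of the Newman-Unti type [17],
$$x=z(\tau)+r\,(u+n_ie_i),\qquad \vek n^2=1 .$$
Put $\vartheta=\dd r+r\,\vek a\cdot\vek n\,\dd\tau$, and let $\vek a_{\rm t}$ be the part of $\vek a$ normal to $\vek n$. From $\dd u/\dd\tau=a_ie_i$ and $\dd e_i/\dd\tau=a_iu$ we get
$$\dd x=(\dd\tau+\vartheta)\,u+\left[\vek n\,\vartheta+r(\dd\vek n+\vek a_{\rm t}\dd\tau)\right]_ie_i .$$
Replacing $r$ by $Y:=1/r+\vek a\cdot\vek n$, we find
\be\label{metric}
\dd s^2=r^2\left[-H\dd\tau^2+2\,\dd\tau\,\dd Y+\dd\vek n^2\right],\qquad H=Y^2-\vek a^2+2\,\vek j\cdot\vek n .
\ee
The potential is $q\,u\cdot\dd x/r=-qY\dd\tau-q\,\dd r/r$, so that
\be\label{LW}
F=q\,\dd\tau\wedge\dd Y .
\ee
It follows that $\vek E\cdot\vek B=0$ and $\vek E^2>\vek B^2$, so a frame is silent exactly when $\vek B=0$. Since $*F$ is $\pm q$ times the area form of the sphere of $\vek n$, this means that {\em each observer keeps $\vek n$ constant}. (Compare the description of the electric field lines in [18].) The silent frames are thus those parallel to
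\be\label{U}
U=\partial_\tau+w\,\partial_Y,\qquad \Delta:=H-2w>0,
\ee
where $w(\tau,Y,\vek n)$ is otherwise arbitrary. This is the freedom noticed in [9].

The one-form associated with $U$ is $r^2[\dd Y-(H-w)\dd\tau]$. So the frame is twist-free if and only if $H-w$ is independent of $\vek n$. Its spatial metric is $r^2\hat h$, where
\be
\hat h=\frac{\epsilon^2}{\Delta}+\dd\vek n^2,\qquad \epsilon=\dd Y-w\,\dd\tau .
\ee

\pf{Proof of 1.} Let $\dd_nw$ be the differential of $w$ in the angles. Then ${\cal L}_U\epsilon=w_Y\epsilon+\dd_nw$, and
$${\cal L}_U\hat h=\frac{2w_Y\Delta-U(\Delta)}{\Delta^2}\,\epsilon^2+\frac2\Delta\,\epsilon\,\dd_nw .$$
There is no term $\dd\vek n^2$, so this is proportional to $\hat h$ only if it vanishes. The frame is therefore shear-free if and only if
\be\label{sf2}
\dd_nw=0,\qquad U(\Delta)=2w_Y\Delta .
\ee
Rigidity requires in addition $U(r)=0$, that is $w=\vek j\cdot\vek n$. Together with $\dd_nw=0$ this gives $\vek j=0$ and $w=0$. Then $U=\partial_\tau$ is the generator of the boosts (or translations) that carry the charge along $L$.

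For a frame that is only shear-free, the part of the second equation (\ref{sf2}) which depends on $\vek n$ reads $\dd\vek j/\dd\tau=2w_Y\vek j$. Hence either $\vek j\equiv0$, and $w=0$ is a solution, or $\vek j\ne0$ has constant direction and $w_Y=-\dot\ell/\ell$. In the second case the rest of the equation is linear in $Y$, and its two coefficients give
\be\label{w}
w=-\frac{\dot\ell\,Y+\ddot\ell}{\ell},\qquad \frac{\dd}{\dd\tau}(\vek a^2\ell^2)=2\ell\,\dddot\ell .
\ee
The last equation is the derivative of (\ref{sf}). Conversely, (\ref{w}) solves (\ref{sf2}), and $\Delta>0$ near the charge. This proves 1.

Rectilinear motion with proper acceleration proportional to $1/\tau$ satisfies (\ref{sf}). For later use we note that, when (\ref{w}) holds, substitution shows that $\xi=\ell U$ preserves both $F$ and the bracket in (\ref{metric}). So $\xi$ is a conformal Killing field of Minkowski spacetime. It is then polynomial in $x$, and extends smoothly to $L$, where it equals $\ell u$. It has twist, because $H-w$ depends on $\vek n$.

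\pf{Proof of 2.} Take $w=2\,\vek j\cdot\vek n-b(\tau,Y)$. Then $H-w$ is independent of $\vek n$, and
$$\Delta=Y^2-\vek a^2-2\,\vek j\cdot\vek n+2b .$$
We can choose a smooth $b$ which makes $\Delta$ positive everywhere and vanishes for large $Y$, locally uniformly in $\tau$. The frame is silent, twist-free and smooth off $L$.

Near $L$ we have $b=0$ and $U(r)=-r^2\,\vek j\cdot\vek n$. Put $K=x-z(\tau)$, $a=a_ie_i$ and $j=j_ie_i$. Then $U$ is the value at $\tau=\tau_-$ of the second factor in
$$G(x,\tau)=\left[1-2(j\cdot K)(u\cdot K)\right]\left[(1+a\cdot K)u-(u\cdot K)a-(j\cdot K)K\right].$$
The first factor does not affect the frame. Differentiating at fixed $x$, with $\partial_\tau K=-u$ and $\dd a/\dd\tau=j+\vek a^2u$, we get for $\tau_-\le\tau\le\tau_+$
$$\partial_\tau G=-(u\cdot K)\,j(\tau_0)+O(\rho^2).$$
Now $-u\cdot K=\partial_\tau(K^2/2)$, and $K^2$ vanishes at both ends of this interval. Hence $G(x,\tau_+)-G(x,\tau_-)=O(\rho^3)$. In (\ref{split}) the smooth function $G_1$ is thus $O(\rho^2)$, and $G_0+\sqrt Q\,G_1$ is of class $C^2$. It equals $u$ on $L$, which proves 2.

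\pf{Proof of 3.} Choose $e_3$ along $\vek j$, so that $a_1$ and $a_2$ are constant. We evaluate $r=-u\cdot K$ and $n_i=e_i\cdot K/r$ at both times $\tau_\mp$. Since $r=\pm2C\sqrt Q$ there, (\ref{split}) gives
\be
\frac1r=\pm\frac{k_0}{\sqrt Q}+k_1,\qquad \vek n=\pm\frac{\vek P}{\sqrt Q}+\vek D .
\ee
Here $k_0,k_1,\vek P,\vek D$ are smooth, $k_0=1$ and $\vek D=0$ on $L$, and $\vek P=\vek X+O(\rho^2)$. Both values of $\vek n$ are unit vectors, so $\vek P\cdot\vek D=0$ and $\vek P^2=Q(1-\vek D^2)$. We take $T$ and $\vek y:=\vek P/\sqrt{1-\vek D^2}$ as coordinates near $L$. Then $\vek y^2=Q$, and the retarded direction is
\be\label{n}
\vek n=\sqrt{1-\vek D^2}\;\frac{\vek y}{|\vek y|}+\vek D,\qquad \vek y\cdot\vek D=0 .
\ee

For $i=1,2$ we have $\partial_\tau(e_i\cdot K)=-a_i\,\partial_\tau(K^2/2)$ with constant $a_i$. So $e_i\cdot K$ has the same value $m_i$ at $\tau_-$ and $\tau_+$. It follows that $P_i=k_0m_i$ and $D_i=k_1m_i$, or
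$$D_i=\mu\,y_i\quad(i=1,2),\qquad \mu=\frac{k_1}{k_0}\sqrt{1-\vek D^2}.$$
The orthogonality in (\ref{n}) becomes $\mu\,(y_1^2+y_2^2)+y_3D_3=0$. Thus $\mu$ vanishes where $y_3=0$, and $\mu=-\kappa y_3$ with $\kappa$ smooth. Then $D_3=\kappa(y_1^2+y_2^2)$, and
\be\label{D}
\vek D=\kappa\left(\vek y^2\,\vek e_3-y_3\,\vek y\right).
\ee

To find $\kappa$ on $L$, take $x$ on the slice $T=0$. For $\tau=O(\rho)$,
$$\tfrac12K^2=\tfrac12\rho^2-\tfrac12(1+\vek a\cdot\vek X)\tau^2-\tfrac16(\vek j\cdot\vek X)\tau^3-\tfrac1{24}\vek a^2\tau^4+O(\rho^5).$$
The two values of $r=\partial_\tau(K^2/2)$ at the zeros of this function have the sum $-\frac23(\vek j\cdot\vek X)\rho^2+O(\rho^4)$ and the product $-\rho^2+O(\rho^3)$. Hence $k_1=\frac13\vek j\cdot\vek X+O(\rho^2)$, and $\kappa=-j_3/3\ne0$ on $L$.

We may therefore use the smooth coordinates $T$ and $\tilde{\vek y}=\sqrt{|\kappa|}\,\vek y$. By (\ref{n}) and (\ref{D}), $\vek n$ is a function of $\tilde{\vek y}$ alone. The curves $\tilde{\vek y}={\rm const}$ include $L$, are time-like near it, and keep $\vek n$ constant. They form the required frame.

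\sect{4. THE LEAST FLUX IN A GENERAL SPACETIME}
Statement 2 shows that in flat spacetime frames of class $C^2$ cannot distinguish one motion from another. With one more derivative there is an obstruction, and it can be calculated in any spacetime.

Let $F$ be a field of the charge, and $p$ an event on $L$. For a co-moving frame of class $C^3$, define the strength of the flux at $p$ by
\be
{\cal F}:=\liminf_{\rho\to0}\;4\pi\rho\,\langle\vek S^2\rangle^{1/2},
\ee
where the average is over the directions $\hat{\vek X}$ in the Fermi slice through $p$. Let $\theta$ be the expansion of the frame on $L$, and let $\Sigma_{ij}$ be the symmetric part of $\partial_i(\vek B_\R)_j$ on $L$. Our main result consists of three statements.
\begin{enumerate}
\item[4.] ${\cal F}$ is infinite unless $\vek B_\R$ and the shear and twist of the frame all vanish at $p$. When they vanish,
\be\label{main}
{\cal F}^2\ \ge\ \frac16\left|\dot{\vek f}+\frac23\,\theta\,\vek f\right|^2+\frac{q^2}5\,\Sigma_{ij}\Sigma_{ij}.
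\ee
\item[5.] For every smooth function $\theta(\tau)$ there is a smooth co-moving frame, with this expansion on $L$, in which the singular field $Q^{-3/2}W$ has zero Poynting vector. In this frame (\ref{main}) is an equality wherever $\vek B_\R=0$ on $L$.
\item[6.] A silent co-moving frame of class $C^3$ exists if and only if, along $L$,
\be\label{crit}
\vek B_\R=0,\qquad \Sigma_{ij}=0,\qquad \dot{\vek f}=\lambda\,\vek f
\ee
for some smooth function $\lambda(\tau)$.
\end{enumerate}

\pf{Proof of 4.} Let $\vek v$ be the velocity of the frame relative to the Fermi observers. On the slice through $p$ we have $\vek v=M\vek X+O(\rho^2)$. The trace, the symmetric trace-free part and the antisymmetric part of the matrix $M$ are the expansion, shear and twist at $p$. Since $F=O(\rho^{-2})$, replacing $\vek v$ by its cubic Taylor polynomial changes $\vek S$ by $o(1/\rho)$ and leaves ${\cal F}$ unchanged. So we may suppose that $\vek v$ is smooth.

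Let primes denote components after the boost by $\vek v$. Then
\be\label{S}
4\pi Q^3\,\vek S=\vek I_0+Q^{3/2}\,\vek I_1,
\ee
with the smooth functions
\begin{align*}
\vek I_0&=\vek E'_W\times\vek B'_W+Q^3\,\vek E'_\R\times\vek B'_\R,\\
\vek I_1&=\vek E'_W\times\vek B'_\R+\vek E'_\R\times\vek B'_W .
\end{align*}
Suppose ${\cal F}$ is finite. The right-hand side of (\ref{S}) has an expansion in powers of $\rho$, which cannot begin before $\rho^5$. By property A,
$$\vek I_0=O(\rho^5),\qquad \vek I_1=O(\rho^2).$$

From (\ref{lead}), $\vek E'_W=q\vek X+O(\rho^2)$ and $\vek B'_W=-q(M\vek X)\times\vek X+O(\rho^3)$. The cubic term of $\vek I_0$ vanishes only if $M\vek X$ is parallel to $\vek X$ for every $\vek X$. So $M$ is $\theta/3$ times the unit matrix, the shear and twist vanish, and
\be\label{BW}
\vek B'_W=O(\rho^3).
\ee
The linear term of $\vek I_1$ is $q\vek X\times\vek B_\R(p)$, so $\vek B_\R(p)=0$ as well.

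By property C, $F_\R$ obeys Maxwell's equations at $p$. Since $\vek B_\R(p)=0$, two of them read $\nabla\cdot\vek B_\R=0$ and $\nabla\times\vek B_\R=\dot{\vek E}_\R$. Thus $\Sigma$ is trace-free. Using $\vek B'_\R=\vek B_\R-\frac13\theta\,\vek X\times\vek E_\R+O(\rho^2)$, we obtain
\be\label{BR}
q\vek B'_\R=q\,\Sigma\vek X+\tfrac12\vek J\times\vek X+O(\rho^2),\qquad \vek J:=\dot{\vek f}+\tfrac23\theta\,\vek f .
\ee
Substituting in (\ref{S}),
\be\label{lim}
\lim_{\rho\to0}4\pi\rho\,\vek S=\vek s(\hat{\vek X})+\hat{\vek X}\times\left(q\,\Sigma\hat{\vek X}+\tfrac12\vek J\times\hat{\vek X}\right),
\ee
where $\vek s$ is the fifth-degree term of $\vek I_0$. The first term on the right is odd in $\hat{\vek X}$ and the second is even, so their mean squares add. Within the second term, the product of the $\Sigma$ and $\vek J$ parts averages to zero, because $\Sigma$ is symmetric. Finally,
$$\langle|\hat{\vek X}\times\Sigma\hat{\vek X}|^2\rangle=\left(\tfrac13-\tfrac2{15}\right)\Sigma_{ij}\Sigma_{ij},\qquad \langle|\vek J\times\hat{\vek X}|^2\rangle=\tfrac23\vek J^2 .$$
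Therefore
\be\label{exact}
{\cal F}^2=\langle\vek s^2\rangle+\tfrac16\vek J^2+\tfrac15q^2\,\Sigma_{ij}\Sigma_{ij},
\ee
which proves 4.

\pf{Proof of 5.} By (\ref{lead}) and (\ref{inv}), $\zeta=q^2$ on $L$ and ${\rm Im}\,\zeta=O(\rho^2)$. So $\chi=\frac12\arg\zeta$ is smooth near $L$, and is $O(\rho^2)$. Define real vectors $\vek y$ and $\vek b$ by the duality rotation
$$\vek y+i\vek b=e^{-i\chi}(\vek E_W+i\vek B_W),$$
which does not alter the energy-momentum tensor. The square of this complex vector is real. Hence
$$\vek y\cdot\vek b=0,\qquad \vek y=q\vek X+O(\rho^2),\qquad \vek b=O(\rho^3).$$
We use $(T,\vek y)$ as coordinates. At fixed $T$, the homotopy formula of Poincar\'e's lemma reads
$$\vek b(\vek y)=\nabla\!\int_0^1\vek y\cdot\vek b(s\vek y)\,\dd s+\vek v_0\times\vek y,\qquad \vek v_0:=\int_0^1 s\,(\nabla\times\vek b)(s\vek y)\,\dd s,$$
with derivatives taken in $\vek y$. The first integrand is zero. The field $\vek v_0$ is smooth and $O(\rho^2)$. Now give the observers the velocity
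\be
\vek v=\vek v_0+\frac{\theta(T)}{3q}\,\vek y
\ee
relative to the Fermi observers. This frame is smooth and co-moving, and has expansion $\theta$ on $L$. Since $\vek b=\vek v\times\vek y$, the rotated field has no magnetic part in it. Therefore $\vek E'_W\times\vek B'_W=0$ identically. Then $\vek I_0=O(\rho^6)$, and (\ref{lim}) and (\ref{exact}) hold with $\vek s=0$ wherever $\vek B_\R=0$ on $L$. This proves 5.

\pf{Proof of 6.} In a silent frame ${\cal F}=0$ all along $L$. Statement 4 gives (\ref{crit}), with the continuous function $\lambda=-\frac23\theta$. So $\vek f$ vanishes either everywhere or nowhere. In the first case we may take $\lambda=0$, and in the second $\lambda=\dot{\vek f}\cdot\vek f/\vek f^2$ is smooth.

Conversely, assume (\ref{crit}), and take the frame of statement 5 with $\theta=-\frac32\lambda$. By (\ref{BW}) and (\ref{BR}), $\vek I_1=O(\rho^3)$, so the right-hand side of (\ref{S}) is $O(\rho^6)$. On the other hand, $Q^3(\vek E'^2+\vek B'^2)=q^2\rho^2+O(\rho^3)$. Both expressions are smooth functions of $(T,\rho,\hat{\vek X})$, up to $\rho=0$. Define a small velocity $\vek w$ by
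\be
\frac{\vek w}{1+\vek w^2}=\frac{\vek E'\times\vek B'}{\vek E'^2+\vek B'^2}.
\ee
It is $\rho^4$ times a smooth function of $(T,\rho,\hat{\vek X})$, and so is of class $C^3$ across $L$. A further boost by this velocity makes the electric and magnetic fields parallel [19]. The resulting frame is silent, and 6 is proved.

\sect{5. FLUX AND THE RADIATION REACTION FORCE}
The reading of an antenna and the force on the charge are treated in [5] as two different notions of radiation. The results above connect them.
\begin{enumerate}
\item[7.] In any spacetime, if a co-moving frame of class $C^3$ is silent, then
\be\label{law}
\vek f(\tau)=\vek f(\tau_1)\,\exp\left(-\frac23\int_{\tau_1}^\tau\theta\,\dd\tau'\right).
\ee
\item[8.] For the Li\'enard-Wiechert field the following are equivalent: (i) there is a silent co-moving frame of class $C^3$; (ii) there is a smooth one; (iii) either $\vek a$ is constant, or
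\be\label{class}
\vek a(\tau)=\vek a_0+\varphi(\tau)\,\vek e,
\ee
where $\vek a_0$ and $\vek e\ne0$ are constant and $\dot\varphi$ never vanishes. Moreover, for every motion the least value of ${\cal F}$ at a given event, among all co-moving frames of class $C^3$, is
\be\label{min}
{\cal F}_{\min}=\frac{\sqrt6}9\,q^2\,|\ddot{\vek a}_\perp| .
\ee
Here $\ddot{\vek a}_\perp$ is the part of $\ddot{\vek a}$ normal to $\dot{\vek a}$, or all of $\ddot{\vek a}$ if $\dot{\vek a}=0$.
\end{enumerate}

Statement 7 is the integral of $\vek J=0$, which follows from (\ref{main}).

To prove 8, recall from (\ref{LW}) that $\vek E\cdot\vek B=0$. Insert (\ref{F}) and apply property A. It follows that $\vek E_W\cdot\vek B_\R+\vek E_\R\cdot\vek B_W$ vanishes to all orders on $L$. By (\ref{lead}), $\vek E_W\cdot\vek B_\R=O(\rho^3)$. The linear term of this relation gives $\vek B_\R=0$ on $L$, and the quadratic term then gives $\Sigma=0$.

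Since $\vek f=\frac23q^2\dot{\vek a}$, the criterion (\ref{crit}) reduces to $\ddot{\vek a}=\lambda\dot{\vek a}$, which is (iii). So (i) implies (iii). The Rindler frame and statement 3 show that (iii) implies (ii), and (ii) implies (i). Finally, by statements 4 and 5, ${\cal F}_{\min}$ is the minimum of $|\vek J|/\sqrt6$ over $\theta$. This is (\ref{min}).

Let us look at some examples. Any rectilinear motion whose proper acceleration has a non-vanishing derivative is of the form (\ref{class}). Such a charge feels a radiation reaction force at all times, and yet a smooth family of observers around it measures no flux. On the other hand, no such family exists for a charge which is at rest for a while and then starts to move, or for one which oscillates on a line. In both cases $\dot{\vek a}$ has zeros without vanishing identically.

For uniform circular motion with radius $R$, speed $v$ and Lorentz factor $\gamma$, the vector $\vek a$ has length $\gamma^2v^2/R$ and turns relative to gyroscopes at the rate $\gamma^2v/R$. Hence
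\be
{\cal F}_{\min}=\frac{\sqrt6}9\,\frac{q^2\gamma^6v^4}{R^3}.
\ee
No smooth co-moving frame removes the flux of a charge in a synchrotron.

For a rigid frame, (\ref{law}) says that the self-force is constant. The constant need not be zero. A charge supported outside a Schwarzschild black hole of mass $m$ is silent for static observers, but feels the force $q^2m/r^3$ found by Smith and Will [20]. The inference in [5] that no extra force is needed rests on the Abraham-Lorentz-Dirac formula, which leaves out the curvature terms of [15]. What silence implies in general is (\ref{law}). The same law applies to a freely falling charge.

\sect{6. STATIC AND STATIONARY SPACETIMES}
A silent charge need not be static, as statement 3 shows. Staticity does follow if silence is demanded of all supported charges, or if the spacetime is a stationary vacuum. Call a frame {\em conformally static} if it is locally parallel to a hypersurface-orthogonal conformal Killing field.
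\begin{enumerate}
\item[9.] A smooth frame in an arbitrary spacetime is conformally static if and only if it has the following property. For every event $p$, a charge carried by the observer through $p$ has, near $p$, a field for which the frame is silent.
\item[10.] Let $\xi$ be a time-like Killing field on a connected region where $R_{\mu\nu}=\Lambda g_{\mu\nu}$. Suppose that one charge, on an orbit of $\xi$, has a stationary field for which the frame of $\xi$ is silent near the charge. Then $\xi$ is hypersurface-orthogonal throughout the region.
\end{enumerate}
In both proofs we use two facts about silent frames. The magnetic field is bounded near the charge, by (\ref{BW}). The electric field is Coulombian to leading order, so all its lines near the charge end on the charge.

\pf{Proof of 9.} Assume the property. By statement 4 the shear and twist vanish everywhere. So there are local coordinates in which the frame is parallel to $\partial_t$ and
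\be
\dd s^2=\Omega^2\left[-N^2(t,x)\,\dd t^2+h_{ij}(x)\,\dd x^i\dd x^j\right].
\ee
Maxwell's equations, silence and the form (\ref{A}) are conformally invariant, so we put $\Omega=1$.

For one of the charges, silence means $\vek B=\nu\vek E$, where the function $\nu$ tends to zero at the charge. Both fields are divergence-free on a slice $t={\rm const}$. Hence $\nu$ is constant along the electric lines, and vanishes near the charge. With $E$ the electric one-form and $\dd$ the spatial differential, the remaining Maxwell equations are
$$\partial_tE=0,\qquad \dd(NE)=0 .$$
Differentiating the second in $t$, we get $\dd(\partial_t\ln N)\wedge E=0$. Approaching the charge from different directions shows that $\dd(\partial_t\ln N)=0$ at its position. This position is arbitrary, so $N=N_1(t)N_2(x)$. After $N_1$ is absorbed in $t$, the field $\partial_t$ is the required conformal Killing field.

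For the converse, the metric is conformal to $-\dd t^2+h_{ij}(x)\dd x^i\dd x^j$, and the electrostatic argument of [5] applies. Take $A=-q\phi\,\dd t$, with $\phi$ a local fundamental solution of the Laplacian of $h$. In three dimensions it has Hadamard's form $\phi_1/s+\phi_2$, where $s$ is the distance from the pole, $\phi_1$ and $\phi_2$ are smooth, and $\phi_1=1$ at the pole [21]. So $A$ is of the form (\ref{A}), and its magnetic field is zero.

\pf{Proof of 10.} Locally $\xi=\partial_t$ and $\dd s^2=-N^2(\dd t+{\cal A})^2+h$, where $N$, ${\cal A}$ and $h$ are defined on the space of orbits. By stationarity the one-forms $i_\xi F$ and $i_\xi{*F}$ are closed. On a punctured ball around the charge we can write $i_\xi F=\dd V$, and
$$F=(\dd t+{\cal A})\wedge\dd V+{\cal B},$$
where ${\cal B}$ is the magnetic flux two-form. The equation $\dd F=0$ says that ${\cal B}+V\dd{\cal A}$ is closed. This form is $O(1/\rho)$, so its integral over any sphere enclosing the charge is zero. Near the charge the level surfaces of $V$ are such spheres, and on them $V\dd{\cal A}$ is exact. Hence the magnetic flux through each of them vanishes.

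Silence gives $\vek B=\nu\vek E$, that is $i_\xi{*F}=\pm\nu\,\dd V$. As this form is closed, $\nu$ is constant on each level sphere. The electric flux through the sphere is not zero, so $\nu=0$. Thus ${\cal B}=0$ and
\be
\dd{\cal A}\wedge\dd V=0 .
\ee
This says that the twist one-form $\omega=N^3{*_h\dd{\cal A}}$ is orthogonal to the electric lines.

When $R_{\mu\nu}=\Lambda g_{\mu\nu}$, the twist one-form of a Killing field is closed [22], so locally $\omega=\dd\psi$. The function $\psi$ is smooth at the charge and constant along the lines that end there. It is therefore constant near the charge. It also obeys the elliptic equation $\dd(N^{-3}{*_h\dd\psi})=0$. A solution of such an equation on a connected domain which is constant on an open subset is constant [23]. Continuing through overlapping balls, we find $\omega=0$ throughout the region. This proves 10.

In particular, a charge with a stationary field outside a rotating Kerr black hole always shows a flux to the Killing observers who accompany it. The condition on the Ricci tensor cannot be omitted. The twisting field $\xi$ found after (\ref{w}) is a Killing field of the metric $\eta_{\mu\nu}/|\xi\cdot\xi|$, and in that metric (\ref{LW}) is a stationary field for which the frame of $\xi$ is silent.

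\sect{7. CONCLUSIONS}
In every spacetime and for every motion, the flux of the singular field of a charge can be removed by a smooth choice of co-moving observers. What cannot be removed is due to the regular field, the same field that produces the self-force. Its size is given by the sharp bound (\ref{main}), and a silent co-moving frame of class $C^3$ exists exactly when (\ref{crit}) holds.

In Minkowski spacetime the answer depends on what is demanded of the frame. A silent co-moving frame of class $C^2$ exists for all motions. A smooth one exists for uniform acceleration and for the motions (\ref{class}), and for no others. A rigid one exists only for uniform acceleration. In curved spacetime, the static frames considered in [5] are, locally and up to a conformal factor, the only ones that can be silent for all the charges they support.

These statements concern the Poynting vector measured by local observers, and do not affect Larmor's formula for the energy reaching infinity. The frames of statements 3, 5 and 6 are constructed only in a neighbourhood of the world-line. In curved spacetime we have not determined what further conditions make the $C^3$ frame of statement 6 smooth.

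\bigskip\noindent{\bf REFERENCES}
\begin{enumerate}
\item M. Born, {\em Ann. Physik} {\bf 30}, 1 (1909).
\item T. Fulton and F. Rohrlich, {\em Ann. Phys.} (NY) {\bf 9}, 499 (1960).
\item F. Rohrlich, {\em Ann. Phys.} (NY) {\bf 22}, 169 (1963).
\item D. G. Boulware, {\em Ann. Phys.} (NY) {\bf 124}, 169 (1980).
\item A. Shariati and M. Khorrami, {\em Found. Phys. Lett.} {\bf 12}, 427 (1999).
\item D. Garfinkle, arXiv:2605.01951; E. T. Akhmedov and M. N. Milovanova, arXiv:2605.26139.
\item M. Kretzschmar and W. Fugmann, {\em Nuovo Cimento B} {\bf 103}, 389 (1989); W. Fugmann and M. Kretzschmar, {\em ibid.} {\bf 106}, 351 (1991).
\item T. Hirayama, {\em ``Bound and radiation fields in the Rindler frame''}, gr-qc/0102082; {\em ``Classical radiation formula in the Rindler frame''}, gr-qc/0112048.
\item N. V. Mitskievich, {\em ``Li\'enard-Wiechert solution revisited''}, physics/0506144.
\item R. Canora and S. Du, {\em ``Electromagnetic field of an oscillating point charge measured by a transversely comoving observer''}, arXiv:2610.09445. Leonov's work is reference 11 there.
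\item M. Golubitsky and V. Guillemin, {\em ``Stable Mappings and Their Singularities''}, ch. IV (Springer, New York, 1973).
\item E. Poisson, A. Pound and I. Vega, {\em Living Rev. Relativity} {\bf 14}, 7 (2011); F. G. Friedlander, {\em ``The Wave Equation on a Curved Space-Time''} (Cambridge Univ. Press, 1975).
\item P. A. M. Dirac, {\em Proc. Roy. Soc.} (London) {\bf A 167}, 148 (1938).
\item S. Detweiler and B. F. Whiting, {\em Phys. Rev. D} {\bf 67}, 024025 (2003).
\item B. S. DeWitt and R. W. Brehme, {\em Ann. Phys.} (NY) {\bf 9}, 220 (1960); J. M. Hobbs, {\em ibid.} {\bf 47}, 141 (1968).
\item L. Barack and A. Ori, {\em Phys. Rev. D} {\bf 66}, 084022 (2002).
\item E. T. Newman and T. W. J. Unti, {\em J. Math. Phys.} {\bf 4}, 1467 (1963).
\item S. G. Arutyunyan, {\em Sov. Phys. Usp.} {\bf 29}, 1053 (1986); see also arXiv:2109.10792.
\item L. D. Landau and E. M. Lifshitz, {\em ``The Classical Theory of Fields''}, 4th ed., \S 25 (Pergamon, Oxford, 1975).
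\item A. G. Smith and C. M. Will, {\em Phys. Rev. D} {\bf 22}, 1276 (1980).
\item J. Hadamard, {\em ``Lectures on Cauchy's Problem in Linear Partial Differential Equations''} (Yale Univ. Press, 1923); L. H\"ormander, {\em ``The Analysis of Linear Partial Differential Operators III''}, \S 17.4 (Springer, Berlin, 1985).
\item R. M. Wald, {\em ``General Relativity''}, \S 7.1 (Univ. of Chicago Press, 1984).
\item N. Aronszajn, {\em J. Math. Pures Appl.} {\bf 36}, 235 (1957).
\end{enumerate}

\end{document}
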